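\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\singsupp}{sing\,supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The minimum principle and surjectivity]{The minimum principle and
surjectivity of differential operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalmes showed that an open set $X\subseteq\R^n$ is $P$-convex for supports, or
for singular supports, if its boundary distance obeys the minimum principle in
the translates of a suitable subspace. We prove both assertions by one short
argument. The minimum principle is applied directly to slices of the (singular)
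support, and the boundary of these slices is located by local continuation
across spheres together with Pythagoras' theorem. We also recover the
applications to augmented operators and to the invariants $(\Omega)$ and
$(P\Omega)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\neq0$ be a complex polynomial in $n$ variables and let $X\subseteq\R^n$
be open. Malgrange \cite{Malgrange} proved that $P(D)$ maps $C^\infty(X)$ onto
itself exactly when $X$ is \emph{$P$-convex for supports}. This means that to
each compact $K\subseteq X$ there corresponds a compact $L\subseteq X$ with
\begin{equation}\label{convex}
u\in\mathscr{E}'(X),\quad \supp P(-D)u\subseteq K
\quad\Longrightarrow\quad \supp u\subseteq L.
\end{equation}
Writing $\singsupp$ for $\supp$ defines \emph{$P$-convexity for singular
supports}. By H\"ormander's theorem \cite{Range}, the two conditions together
are equivalent to surjectivity on $\mathscr{D}'(X)$.

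Operators whose characteristic directions lie in a subspace were studied by
Zachmanoglou \cite{Zachmanoglou}. For those which act along a subspace $W$ and
are elliptic on it, $P$-convexity for supports is decided in the affine spaces
$x+W$; see Nakane \cite{Nakane} and \cite[Theorem 10.8.5]{Hoermander}. Kalmes
\cite[Theorem 1]{Kalmes} found a general sufficient condition of this kind, for
supports and for singular supports alike. It is Theorem \ref{main} below.
Recently Cia\'s and Kalmes \cite{Cias} proved a converse for supports, for a
class of operators that includes the semi-elliptic ones.

The proof in \cite{Kalmes} first translates the minimum principle into the
existence of curves in $x+W$ which avoid a given compact set and escape to the
boundary of $X$ or to infinity. These curves are approximated by polygons, and a
continuation theorem for pairs of convex sets
(\cite[Theorem 8.6.8]{Hoermander}, or its analogue for singular supports from
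\cite{Frerick}) is applied to one edge after another. A distance criterion for
$P$-convexity, resting on the theorem of (singular) supports, concludes the
argument. The same curves are used in the later papers \cite{Runge,Debrouwere}.

None of these steps is needed. If $S$ is the (singular) support of $u$, we show
that the compact set $S\cap(x+W)$ has its relative boundary in $K$. The minimum
principle for this one set then yields $L$ explicitly. Only two results are
quoted in the proof: Holmgren's uniqueness theorem for supports, and
H\"ormander's counterpart of it for singular supports. They are the local
statements underlying the theorems on convex sets used in \cite{Kalmes}, and
they say nothing about $W$, the boundary distance, or $P$-convexity.

The idea of controlling a closed set through the balls that touch it, and of
combining this with Holmgren's theorem, is due to Bony \cite{Bony}. Our Lemma
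\ref{slices} is a local form of his invariance theorem for constant vector
fields, where his argument with the distance function reduces to Pythagoras'
theorem. What is new here is only the resulting proof of Kalmes' theorem.

Section 2 contains this proof in full. Section 3, which is not needed for it,
gives a quick route to the main applications in \cite{Kalmes}. Our notation
follows \cite{Hoermander}.

\section{A sufficient condition for $P$-convexity}

Put $d_X(x)=\dist(x,\R^n\setminus X)$, with $d_X=\infty$ if $X=\R^n$. One says
that $d_X$ satisfies the \emph{minimum principle} in an affine subspace $F$ if
\[
\min_A d_X=\min_{\partial_F A}d_X
\]
for all non-empty compact $A\subseteq F\cap X$, where $\partial_F$ is the
boundary relative to $F$. Let $m$ be the degree of $P$ and $P_m$ its principal
part. For a subspace $V\subseteq\R^n$ write
\[
\tilde P_V(\xi,t)=\sup_{\eta\in V,\,|\eta|\leq t}|P(\xi+\eta)|,\qquad
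\sigma_P(V)=\inf_{t\geq1}\liminf_{\xi\to\infty}
\frac{\tilde P_V(\xi,t)}{\tilde P_{\R^n}(\xi,t)},
\]
and let $\sigma_P(N)=\sigma_P(\R N)$ for $N\in\R^n$. Replacing $P(\xi)$ by
$P(-\xi)$ changes neither $\sigma_P$ nor the zero set of $P_m$.

\begin{theorem}[Kalmes]\label{main}
Let $X\subseteq\R^n$ be open and let $W\neq\{0\}$ be a subspace of $\R^n$.
Suppose that $d_X$ satisfies the minimum principle in all affine subspaces
$x+W$, $x\in\R^n$.
\begin{itemize}
\item[i)] If $P_m(N)\neq0$ for all $N\in\R^n\setminus W^\perp$, then $X$ is
$P$-convex for supports.
\item[ii)] If $\sigma_P(N)\neq0$ for all $N\in\R^n\setminus W^\perp$, then $X$
is $P$-convex for singular supports.
\end{itemize}
\end{theorem}

Here are the two results that we quote. Let $U\subseteq\R^n$ be open,
$u\in\mathscr{D}'(U)$, and $p\in U$. Let $\varphi\in C^1(U)$ be real valued with
$N=\nabla\varphi(p)\neq0$, and put $U_-=\{z\in U;\,\varphi(z)<\varphi(p)\}$.
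\begin{itemize}
\item[(A)] If $P_m(N)\neq0$, $P(D)u=0$ in $U$, and $u=0$ in $U_-$, then $u=0$
near $p$ (Holmgren; see \cite[Theorem 8.6.5]{Hoermander}).
\item[(B)] If $\sigma_P(N)\neq0$, $P(D)u$ is smooth in $U$, and $u$ is smooth in
$U_-$, then $u$ is smooth near $p$ (\cite[Theorem 11.3.6]{Hoermander}, the case
of a single function $\varphi$).
\end{itemize}
The geometry is contained in the following lemma.

\begin{lemma}\label{slices}
Let $S,K\subseteq\R^n$ be compact, $K\neq\emptyset$, and let $W$ be a subspace.
Assume that $p-y\in W^\perp$ whenever $y\in\R^n$ and $p\in S\setminus K$ satisfy
$|p-y|=\dist(y,S)$. Then $\partial_F(S\cap F)\subseteq K$ for every translate
$F$ of $W$.
\end{lemma}

\begin{proof}
Given $x\in(S\cap F)\setminus K$, it suffices to show that $S$ contains
\[
B=\{y\in F;\,2|y-x|<\dist(x,K)\}.
\]
Put $g=\dist(\cdot,S)^2$. Let $y,z\in B$ and let $p$ be a point of $S$ nearest
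to $y$. Then $|p-x|\leq|p-y|+|y-x|\leq2|y-x|$, so $p\notin K$. Hence $p-y$ is
orthogonal to $z-y\in W$, and
\[
g(z)\leq|p-z|^2=g(y)+|z-y|^2.
\]
By symmetry $|g(z)-g(y)|\leq|z-y|^2$. Thus $g$ has derivative zero on the ball
$B$, and $g=g(x)=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\subseteq X$ be compact, without loss of generality non-empty, and let
$u\in\mathscr{E}'(X)$. In case i) assume $\supp P(-D)u\subseteq K$ and put
$S=\supp u$. In case ii) assume $\singsupp P(-D)u\subseteq K$ and put
$S=\singsupp u$.

The hypothesis of Lemma \ref{slices} holds. Indeed, if $p\in S\setminus K$ is a
point of $S$ nearest to $y$, take $U=X\setminus K$ and $\varphi(z)=|z-y|^2$.
Then $U_-$ misses $S$, and $\nabla\varphi(p)=2(p-y)$. If this vector were not in
$W^\perp$, then (A), respectively (B), applied to $P(-D)$ would give
$p\notin S$.

Now let $x\in S$, $F=x+W$, and $A=S\cap F$. By the lemma,
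$\partial_F A\subseteq K$. Since $W\neq\{0\}$, the Euclidean norm has no local
maximum on $F$, so its maximum over the compact set $A$ is attained on
$\partial_F A$. By the minimum principle, so is the minimum of $d_X$. Therefore
$x$ belongs to
\[
L=\Big\{z\in X;\ |z|\leq\max_{y\in K}|y|,\ \ d_X(z)\geq\min_{y\in K}d_X(y)\Big\}.
\]
This is a compact subset of $X$ which does not depend on $u$, and we have shown
that $S\subseteq L$.
\end{proof}

For the heat and Schr\"odinger operators, among others, one obtains a
characterization.

\begin{corollary}[{\cite[Corollary 5]{Kalmes}}]\label{line}
Suppose that the real zeros of $P_m$ form a line. Then $X$ is $P$-convex for
supports if and only if $d_X$ satisfies the minimum principle in all
characteristic hyperplanes.
\end{corollary}

\begin{proof}
The condition is necessary for every $P$ by \cite[Theorem 10.8.1]{Hoermander}.
For sufficiency, let $W$ in Theorem \ref{main} be the orthogonal complement of
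the line.
\end{proof}

\begin{remark}
Statement (A) also holds for real analytic coefficients. The proof above
therefore gives \eqref{convex}, with the same $L$, when $P(-D)$ is replaced by
an operator with real analytic coefficients in $X$ whose principal symbol has no
zero in $X\times(\R^n\setminus W^\perp)$.
\end{remark}

\section{Augmented operators and linear topological invariants}

The augmented polynomial is $P^+(\xi,\tau)=P(\xi)$, where
$(\xi,\tau)\in\R^n\times\R$. Let $\mathscr{D}'_P(X)$ and $C^\infty_P(X)$ be the
kernels of $P(D)$ in $\mathscr{D}'(X)$ and $C^\infty(X)$. The invariants
$(\Omega)$ and $(P\Omega)$, for whose definitions we refer to
\cite{Bonet,Kalmes}, enter only through the following two facts.
\begin{itemize}
\item[(C)] If $P(D)$ is surjective on $\mathscr{D}'(X)$ and $P^+(D)$ is
surjective on $\mathscr{D}'(X\times\R)$, then $\mathscr{D}'_P(X)$ has
$(P\Omega)$ \cite[Proposition 8.3]{Bonet}.
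\item[(D)] For hypoelliptic $P$ the two kernels are the same
Fr\'echet--Schwartz space \cite[Theorem 52.1]{Treves}, and for such spaces
$(P\Omega)$ is equivalent to $(\Omega)$ \cite[Proposition 5.3]{Bonet}.
\end{itemize}

A polynomial in $k$ variables is \emph{semi-elliptic} if there are positive
integers $m_1,\ldots,m_k$ such that all its monomials $\xi^\alpha$ have weight
$\sum_j\alpha_j/m_j\leq1$, and its part of weight $1$ has no real zero other
than $0$. We say that $P$ \emph{acts along $W$ and is elliptic there} if
$P(\xi)$ depends only on the orthogonal projection of $\xi$ to $W$ and $P_m$ has
no zero in $W\setminus\{0\}$. One estimate covers both classes and their
augmentations; compare \cite[Lemma 3]{Frerick} and \cite[Lemma 8]{Kalmes}.

\begin{lemma}\label{sigma}
Suppose that, in suitable orthonormal coordinates, $P$ is a semi-elliptic
polynomial in $\xi_1,\ldots,\xi_k$ alone, where $1\leq k\leq n$. Then
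$P_m(N)\neq0$ implies $\sigma_P(N)>0$.
\end{lemma}

\begin{proof}
Let $\rho(\xi)=\sum_{j\leq k}|\xi_j|^{m_j}$. A monomial of weight $w$ is bounded
by $\rho^w$, and by weighted homogeneity the part of $P$ of weight $1$ has
modulus at least $c\rho$ with $c>0$. Hence $|P|\leq C(1+\rho)$ and
$\rho\leq C(1+|P|)$. Each $\xi_j^{m_j}$ must occur in $P$, so $m_j\leq m$. For
$t\geq1$ and $|\eta|\leq t$ this gives
$\rho(\xi+\eta)\leq2^m(\rho(\xi)+kt^m)$, and consequently
\[
\tilde P_{\R^n}(\xi,t)\leq C'\big(|P(\xi)|+t^m\big).
\]
We may assume $|N|=1$. The polynomial $s\mapsto P(\xi+stN)$ has constant term
$P(\xi)$ and leading coefficient $t^mP_m(N)$. All norms on the polynomials of
degree at most $m$ in $s$ are equivalent, so
\[
|P(\xi)|+t^m|P_m(N)|\leq C''\tilde P_{\R N}(\xi,t).
\]
As the constants are independent of $\xi$ and $t$, the lemma follows.
\end{proof}

The next statement contains \cite[Theorems 16 and 18]{Kalmes}. Note that a first
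order polynomial $\langle N,\xi\rangle+c$ with $N\in\C^n\setminus\{0\}$ is of
type b), with $W$ spanned by $\operatorname{Re}N$ and $\operatorname{Im}N$. For
a semi-elliptic $P$, the restriction on the zero set in a) has been removed in
\cite{Cias}.

\begin{theorem}
Let $P$ be a product of non-constant polynomials, each of which either
\begin{itemize}
\item[a)] is semi-elliptic, the real zeros of its principal part forming a line,
or
\item[b)] acts along a subspace and is elliptic there.
\end{itemize}
If $X$ is $P$-convex for supports, then $P(D)$ is surjective on
$\mathscr{D}'(X)$, $P^+(D)$ is surjective on $\mathscr{D}'(X\times\R)$, and
$\mathscr{D}'_P(X)$ has $(P\Omega)$. If in addition $P$ is hypoelliptic, as it
is when $P$ is of type {\rm a)}, then $C^\infty_P(X)$ has $(\Omega)$.
\end{theorem}

\begin{proof}
By (C) and (D), only surjectivity has to be shown. The factors of $P(D)$
commute, so each of them is surjective on $C^\infty(X)$, and it is enough to
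treat a single factor. Then the real zero set of $P_m$ is $W^\perp$ for a
subspace $W\neq\{0\}$. Since $X$ is $P$-convex for supports, $d_X$ satisfies the
minimum principle in every $x+W$. This is Corollary \ref{line} in case a) and
\cite[Theorem 10.8.5]{Hoermander} in case b).

Because $d_{X\times\R}(x,s)=d_X(x)$, the function $d_{X\times\R}$ satisfies the
minimum principle in every translate of $W\times\{0\}$. The orthogonal
complement of this subspace is the real zero set of the principal part of $P^+$.
Lemma \ref{sigma} applies to $P$ and to $P^+$. Hence both parts of Theorem
\ref{main} apply to $(P,X,W)$ and to $(P^+,X\times\R,W\times\{0\})$, and
surjectivity follows from \cite{Range}.
\end{proof}

\end{document}
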